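\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\slope}{\operatorname{slope}}
\newcommand{\med}{\operatorname{median}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\Layout}{\textnormal{\textsc{Layout}}}
\newcommand{\Block}{\textnormal{\textsc{Block}}}

\title{Minimum 2-Sum and $\ell_p$ Linear Ordering:\\ Sublogarithmic Approximation Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

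\begin{document}
\maketitle

\begin{abstract}
In $\ell_p$ linear ordering, the vertices of a weighted graph must be placed at positions $1,\dots,n$ so as to minimize the $\ell_p$ norm of the edge lengths. The case $p=1$ is minimum linear arrangement, which has an $O(\sqrt{\log n})$-approximation. The case $p=2$ is minimum-length ordering, and its square is the minimum 2-sum problem of sparse matrix reordering and seriation. \citet{BKRV} approximated it by projecting the solution of a semidefinite program onto a random line. To our knowledge, no ratio $o(\log n)$ was known for any fixed $p>1$.

We give an $O(\sqrt{\log n}\,(\log\log n)^3)$-approximation for $p=2$. More generally, up to powers of $\log\log n$, we obtain the ratio $(\log n)^{1-1/p}$ for every fixed $p\ge2$, and $(\log n)^{3/2-1/p}$ for $1<p<2$. So every finite exponent can be approximated within a power of $\log n$ smaller than one.

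Both bounds follow from one rounding theorem, which controls the $p$th moment of the stretch of each pair of vertices. The algorithm clusters the vertices hierarchically, and joins the layouts of neighboring clusters by thin, randomly placed, continuous transitions.
\end{abstract}

\section{Introduction}

A \emph{linear ordering} of a graph $G=(V,E,w)$ with $n$ vertices and nonnegative edge weights is a bijection $\pi:V\to\{1,\dots,n\}$. An ordering is good if it keeps the endpoints of heavy edges close together. For $p\ge1$ this is measured by
\[
\cost_p(\pi)=\Big(\sum_{uv\in E}w_{uv}\,|\pi(u)-\pi(v)|^p\Big)^{1/p},
\]
and we write $\OPT_p$ for the minimum. The quantity $\cost_p(\pi)^p$ is called the \emph{$p$-sum} of the ordering \citep{JM}. The 2-sum has a special place in applications. It is the discrete objective behind ordering a graph by its Fiedler vector, it is used to reduce the envelope of sparse matrices \citep{BPS,GP}, and it is a standard formulation of noisy seriation \citep{FJBA,LW}. Minimizing it is NP-hard \citep{GP}.

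The case $p=1$ is much better understood than the others. A long sequence of papers has brought its approximation ratio down to $O(\sqrt{\log n})$. We ask whether the logarithmic barrier can also be broken when $p>1$.

\subsubsection*{Why the Exponent Matters.}

Algorithms for $p=1$ cut the vertex set, order the pieces recursively, and concatenate. Suppose that a set of $m$ vertices is cut at random, and that an edge of length $1$ in the relaxation is cut with probability about $1/m$. A cut edge may end up with length $m$. Its expected length is then constant, but its $p$th moment is $m^{p-1}$. For $p>1$ this is a polynomial loss.

The alternative is to map the vertices to the line by a Lipschitz function, such as a random projection, and to sort. Now no edge is torn, but vertices pile up. The $i$th nearest neighbor of a vertex may land within unit distance of it with probability about $1/i$, so the expected size of a pile can be of order $\log n$. Sorting stretches an edge by the size of the piles that it crosses.

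We combine the two methods. We project, group the dense parts of the projection into clusters, and lay out each cluster recursively in an interval whose length is exactly its size. The recursion returns a continuous function on the whole ambient space. Near the boundary of a cluster, a steep \emph{ramp} brings this function to the end of its interval, so no edge is torn.

A ramp that occupies a $\delta$ fraction of a cluster has slope about $1/\delta$. The vertices caught on it are grouped into smaller clusters, which are laid out recursively and superimposed on the main layout. For $\delta\approx1/\log n$, the superpositions from all levels add only a constant expected load. An edge meets a ramp with probability about $\delta$ at \emph{each} level, however, and summing over the levels would lose $\log n$ again. We avoid this by choosing the clustering threshold at random. The probability that a point ends on the sloping part of a ramp can then be charged, at rate $O(\delta)$, to the probability that it falls between clusters and leaves the recursion for free. The $p$th moment of the slope is thus about $\delta\cdot\delta^{-p}$.

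\subsection*{Algorithmic Results}

Our algorithms are randomized and run in expected polynomial time. Their guarantees hold in expectation, and hence with high probability after repetition. Hidden constants may depend on $p$.

\smallskip\noindent\textbf{Exponents at Least Two:} We round the semidefinite relaxation of \citet{BKRV}.

\begin{theorem}\label{thm:large}
For every fixed $p\ge2$, the problem of minimizing $\cost_p$ has an approximation algorithm with ratio
\[
O\big((\log n)^{1-1/p}(\log\log n)^{7/2-1/p}\big).
\]
In particular, $\cost_2$ can be approximated within $O(\sqrt{\log n}\,(\log\log n)^3)$, and the 2-sum within $O(\log n\,(\log\log n)^6)$.
\end{theorem}

\noindent\textbf{Exponents Between One and Two:} Here the objective of that relaxation is no longer convex. We use negative-type metrics instead, and replace projections by the separated sets of \citet{ARV}.

\begin{theorem}\label{thm:small}
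For every fixed $1<p<2$, the problem of minimizing $\cost_p$ has an approximation algorithm with ratio $O\big((\log n)^{3/2-1/p}(\log\log n)^{7/2-1/p}\big)$.
\end{theorem}

\subsection{Summary of Our Contributions}

\begin{itemize}
\item Approximation. We obtain a sublogarithmic ratio for every fixed $p>1$. For $p=2$ it matches the best ratio known for $p=1$, up to powers of $\log\log n$. The same bounds hold for the integrality gaps of the relaxations. We do not know whether they are tight.
\item Rounding. Suppose that every subset of a finite metric space can be spread out on the line at the one scale given by its cardinality. We show that there is then a random ordering in which every pair has small stretch in $L_p$ (Theorem~\ref{thm:round}). The rounding does not look at the edges or their weights.
\end{itemize}

\subsection{Related Work}

The closest work is that of \citet{BKRV}. They introduced the Euclidean spreading relaxation and rounded it by a single random projection, which gives a polylogarithmic ratio for $\cost_2$. For Theorem~\ref{thm:large} we change only the rounding. Later work on the 2-sum has mostly sought practical methods, such as the convex relaxations of \citet{FJBA} and \citet{LW}.

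For $p=1$, \citet{ENRS} introduced spreading metrics and obtained the ratio $O(\log n\log\log n)$, which \citet{RR} improved to $O(\log n)$. Using the theorem of \citet{ARV}, \citet{CHKR} and \citet{FL} reached $O(\sqrt{\log n}\log\log n)$. Recently \citet{JQ} obtained $O(\sqrt{\log n})$ by rounding a tournament with QuickSort. All these analyses bound only first moments of edge lengths. The limit $p=\infty$ is the bandwidth problem, which has polylogarithmic approximations based on volume-respecting embeddings \citep{Feige,DV}.

\paragraph{On the techniques.}
Several of our tools are classical. Our clustering of points on a line is the pool-adjacent-violators rule of isotonic regression \citep{Ayer}. Our cells form a randomly shifted Whitney decomposition of an interval, and we bound overlaps with the rising sun inequality of \citet{Riesz}. Building Lipschitz maps from random partitions by damping them near cluster boundaries is a familiar idea in metric embeddings; see \citet{Rao} and \citet{LN}.

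\section{Preliminaries}

\subsection{Notation}

For a real random variable $Y$, let $\|Y\|_q=(\E|Y|^q)^{1/q}$. We write $X$ for a finite-dimensional normed space and $\|\cdot\|$ for its norm. A function $t:X\to\R$ is \emph{tame} if it is continuous and, on every segment, piecewise linear with finitely many pieces. Its right derivative at $x$ in the direction $\xi$ is $\partial_\xi t(x)$. As is usual for Gaussian rounding, we describe the algorithms in real arithmetic.

\begin{fact}[Rising sun inequality; \citealp{Riesz}]\label{fact:sun}
Let $\nu$ be a measure on $\R$ of finite total mass $M$, and let $\lambda>0$. The set of $\alpha$ such that $\nu((\alpha,\alpha+r])>\lambda r$ for some $r>0$ has Lebesgue measure at most $M/\lambda$.
\end{fact}

\subsection{Relaxations}

For $p\ge2$, we look for vectors $x_v\in\R^n$, with Euclidean distances $\rho(u,v)$, that minimize $\sum_{uv\in E}w_{uv}\rho(u,v)^p$ subject to
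\begin{equation}\label{eq:euclid}
\sum_{v\in T}\rho(u,v)^2\ge |T|^3/12\qquad\text{for all }u\in V,\ T\subseteq V\setminus\{u\}.
\end{equation}
For $1<p<2$, we minimize the same objective over metrics $\rho$ of \emph{negative type}, that is, metrics that are squares of Euclidean distances, subject to
\begin{equation}\label{eq:neg}
\sum_{v\in T}\rho(u,v)\ge |T|^2/4\qquad\text{for all }u\in V,\ T\subseteq V\setminus\{u\}.
\end{equation}
In any ordering, the $i$th nearest neighbor of a vertex is at distance at least $i/2$. So $\rho(u,v)=|\pi(u)-\pi(v)|$ is feasible for both programs. Both are convex in the Gram matrix, and the spreading constraints can be separated by sorting. The ellipsoid method therefore finds a feasible solution of value at most $2\OPT_p^p$ in polynomial time. In both programs, the $i$th nearest neighbor of any vertex is at $\rho$-distance at least $i/4$.

The following result is needed only for Theorem~\ref{thm:small}.

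\begin{theorem}[\citealp{ARV}, in the form used by \citealp{CHKR} and \citealp{FL}]\label{thm:arv}
There is an absolute constant $c_0>0$ with the following property. If $\rho$ is a negative-type metric on $V$ satisfying~\eqref{eq:neg}, then every $S\subseteq V$ with $|S|\ge2$ has subsets $A,A'$ of size at least $c_0|S|$ with $\rho(A,A')\ge c_0|S|/\sqrt{\log n}$. They can be found in expected polynomial time.
\end{theorem}

\subsection{Probes}

The rounding algorithm accesses the geometry only through the following notion.

\begin{definition}[Probe]\label{def:probe}
Let $S\subset X$ be finite, with $|S|\ge2$. A \emph{$(c,L)$-probe} for $S$ is a random tame function $t:X\to\R$ such that:
\begin{enumerate}
\item every closed interval of length $|S|$ contains $t(v)$ for at most $(1-c)|S|$ points $v\in S$;
\item for all $x\in X$, unit vectors $\xi$ and $\lambda\ge0$, we have $\Prob[\,|\partial_\xi t(x)|>\lambda L\,]\le4e^{-\lambda^2/2}$.
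\end{enumerate}
\end{definition}

\section{From Probes to Orderings: Approximation Algorithms}

In this section we state the rounding theorem and derive the approximation guarantees from it. Its proof takes up Sections~\ref{sec:alg} and~\ref{sec:analysis}.

\begin{theorem}\label{thm:round}
Fix $p\ge1$ and $c\in(0,1)$. Let $V\subset X$ have $n$ points, and suppose that every subset of at least two points has a $(c,L)$-probe. Then there is a random ordering $\pi$ of $V$ such that, for all $u,v\in V$,
\[
\|\pi(u)-\pi(v)\|_p\le\Lambda\cdot(1+L\|u-v\|),\qquad
\Lambda=O\big((\log n)^{1-1/p}(\log\log n)^{7/2-1/p}\big).
\]
If the probes can be sampled and evaluated in expected polynomial time, then $\pi$ can be sampled in expected polynomial time.
\end{theorem}

\begin{lemma}\label{lem:gauss}
If a Euclidean point set satisfies~\eqref{eq:euclid}, then each subset of at least two points has a $(1/4,2^{10})$-probe, which can be sampled in expected polynomial time.
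\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:large} and~\ref{thm:small}]
Solve the appropriate relaxation. For $p\ge2$, identify $v$ with $x_v$. Lemma~\ref{lem:gauss} supplies probes with $L=O(1)$.

For $p<2$, embed $(V,\rho)$ isometrically in $\ell_\infty^n$ by $v\mapsto(\rho(v,u))_{u\in V}$. Given $S$, take $A,A'$ from Theorem~\ref{thm:arv}, and set
\[
t(x)=L\min_{a\in A}\|x-a\|_\infty,\qquad L=2\sqrt{\log n}/c_0 .
\]
This function is tame and $L$-Lipschitz. It vanishes on $A$ and is at least $2|S|$ on $A'$, so it is a $(c_0,L)$-probe.

In both cases $\rho(u,v)\ge1/4$ for $u\ne v$. Theorem~\ref{thm:round} then gives
\[
\E\big[\cost_p(\pi)^p\big]\le\big(\Lambda(4+L)\big)^p\sum_{uv\in E}w_{uv}\rho(u,v)^p\le2\big(\Lambda(4+L)\big)^p\OPT_p^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Let $S$ be the subset and $m=|S|$. Put $t(x)=2^{10}\langle\gamma,x\rangle$, where $\gamma$ is a standard Gaussian vector. If $v$ is the $i$th nearest neighbor of $u$ in $S$, then $\|u-v\|\ge i/4$, and so
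\[
\Prob[\,|t(u)-t(v)|\le m\,]\le\min\Big(1,\frac{m}{2^8\,i}\Big)\le\frac1{16}\sqrt{m/i}.
\]
The expected number of ordered pairs of distinct points that land within distance $m$ is therefore at most $m^2/8$. An interval of length $m$ that receives $k>3m/4$ points creates $k(k-1)\ge k^2/2>m^2/4$ such pairs. By Markov's inequality, the first condition of Definition~\ref{def:probe} holds with probability at least $1/2$. Resample until it does. This at most doubles the Gaussian tail bound $2e^{-\lambda^2/2}$, which gives the second condition.
\end{proof}

\section{The Rounding Algorithm}\label{sec:alg}

We construct a random tame function $f:X\to[0,n]$ and let $\pi$ sort $V$ by $f$, breaking ties arbitrarily.

\subsection{Parameters}

Say that a nonempty set $S\subseteq V$ has \emph{height at most $k$} if $|S|<2(1-c)^{-k}$. Sets of height at most $0$ are singletons, and $V$ has height at most $H=\max(3,\lceil c^{-1}\ln n\rceil)$. Put
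\[
R=\lceil\max(8p,\,3\ln H)\rceil,\qquad
K=\max\big(R,\lceil\log_2(4Hn^{p+1})\rceil\big),
\]
\[
\delta=\frac1{1000H\ln H},\qquad \eta=6\delta\ln(1/\delta).
\]
Since $\ln(1/\delta)\le9\ln H$, we have
\begin{equation}\label{eq:param}
8\delta\le\eta\le\frac1{12H}.
\end{equation}
For $j\ge0$, let
\[
d_j=(1-1/R)^j,\qquad\Delta_j=d_j-d_{j+1}=d_j/R,\qquad\sigma_j=\frac{30}{\delta\Delta_j}.
\]

\subsection{A Hierarchy of Blocks}

Fix a set $S$ and a function $t$. For a nonempty $A\subseteq S$, let $\bar t(A)$ be the mean of $t$ on $A$. Let $I_d(A)$ be the closed interval of length $d|A|$ centered at $\bar t(A)$. To \emph{cluster a set at spacing $d$}, start from its partition into singletons. As long as two parts have intersecting intervals $I_d$, merge two such parts, chosen by any fixed rule.

The \emph{level-$0$ blocks} are obtained by clustering $S$ at spacing $d_0=1$. The \emph{sub-blocks} of a level-$j$ block $B$ are obtained by clustering $B$ at spacing $d_{j+1}$, and they are blocks of level $j+1$. For a block $B$ of level $j$, we write $I(B)=I_{d_j}(B)$.

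Let $B$ be a level-$j$ block with sub-blocks $B_1,\dots,B_r$, listed from left to right. The \emph{free length} $\varphi(y)$ is the measure of the part of $I(B)\cap(-\infty,y]$ that lies in no $I(B_i)$. It is constant on $I(B_i)$, and we denote this constant by $\varphi(B_i)$. The next lemma shows that a sub-block cannot have much mass on one side of it without also having much free length there.

\begin{lemma}\label{lem:blocks}
The interval $I(B)$ contains $t(B)$ and the pairwise disjoint intervals $I(B_1),\dots,I(B_r)$. In particular, the total free length is $\Phi=\Delta_j|B|$. Moreover, for every $i$,
\[
\sum_{l\le i}|B_l|\le\frac{2\varphi(B_i)}{\Delta_j}\qquad\text{and}\qquad
\sum_{l\ge i}|B_l|\le\frac{2(\Phi-\varphi(B_i))}{\Delta_j}.
\]
\end{lemma}

\begin{proof}
Let $d=d_j$. We first show that every part $C$ formed while clustering at spacing $d$ satisfies
\begin{equation}\label{eq:tight}
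I_d(A)\subseteq I_d(C)\qquad\text{for all nonempty }A\subseteq C.
\end{equation}
This is clear for singletons. Suppose that $C$ arises by merging $C_1$ and $C_2$, of sizes $m_1$ and $m_2$. Let $a,a_1,a_2$ be the left endpoints of $I_d(C),I_d(C_1),I_d(C_2)$. If $A$ has $k_i$ points in $C_i$, then by induction $\sum_{v\in A}t(v)\ge\sum_{i=1,2}(k_ia_i+dk_i^2/2)$. So the left endpoint of $I_d(A)$ is at least $a$ provided that
\[
k_1(a_1-a)+k_2(a_2-a)-dk_1k_2\ge0 .
\]
This expression is affine in each of $k_1$ and $k_2$, so it suffices to check the corners of $[0,m_1]\times[0,m_2]$. It vanishes at $(0,0)$ and at $(m_1,m_2)$. Because $I_d(C_1)$ and $I_d(C_2)$ intersect,
\[
a_1-a=\frac{m_2}{|C|}\Big(\bar t(C_1)-\bar t(C_2)+\frac{d|C|}2\Big)\ge0,
\]
and likewise $a_2\ge a$. This settles the other two corners. Right endpoints are symmetric, so~\eqref{eq:tight} holds. Applying it to $C=B$ gives the containments in the lemma. Disjointness is the stopping condition of the clustering.

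Now let $a$ be the left endpoint of $I(B)$, let $A=B_1\cup\dots\cup B_i$, and let $k=|A|$. For each $l$,
\[
\bar t(B_l)=a+\varphi(B_l)+d_{j+1}\big(|B_1|+\dots+|B_{l-1}|+|B_l|/2\big).
\]
Averaging over $l\le i$ with weights $|B_l|$ gives $\bar t(A)\le a+\varphi(B_i)+d_{j+1}k/2$. By~\eqref{eq:tight}, $\bar t(A)\ge a+d_jk/2$. Hence $\varphi(B_i)\ge\Delta_jk/2$. The second inequality is symmetric.
\end{proof}

It follows that the intervals of the blocks of any one level are disjoint. If $t$ is drawn from a probe for $S$, every block has at most $(1-c)|S|$ points, because its interval has length at most $|S|$. So if $S$ has height at most $k$, its blocks have height at most $k-1$.

\subsection{The Two Procedures}

We take $f=\Layout(V)$, where the procedures $\Layout$ and $\Block$ are given in Algorithms~\ref{alg:layout} and~\ref{alg:block}. Every call uses fresh randomness. The \emph{height} of a call is the height of its input set.

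\begin{algorithm}[ht]
\caption{$\Layout(S)$}\label{alg:layout}
\begin{algorithmic}[1]
\State If $|S|=1$, return the constant function $1/2$.
\State Draw $t$ from a probe for $S$, and build the blocks of levels $0,\dots,K+1$.
\State Independently draw $J\in\{0,\dots,K\}$ with $\Prob[J\ge i]=2^{-i}$ for $0\le i\le K$.
\State Return the sum of the functions $\Block(B,t,J)$ over all level-$J$ blocks $B$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\Block(B,t,j)$}\label{alg:block}
\begin{algorithmic}[1]
\State Draw $\theta\in[0,1)$ and $\sigma\in[\sigma_j,2\sigma_j]$ uniformly and independently.
\State Let $\psi(s)=\Phi/(1+e^{-s})$. Partition $(0,\Phi)$ into the \emph{cells} $[\psi(\theta+i),\psi(\theta+i+1))$, $i\in\mathbb Z$.
\State Assign each sub-block $B'$ to the cell containing $\varphi(B')$. For a cell $Q$, let $S_Q$ be the union of its sub-blocks, let $m_Q=|S_Q|$, and let $o_Q$ be the sum of $m_{Q'}$ over the cells $Q'$ to its left.
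\State Call a value $z$ in a cell $Q=[\alpha,\beta)$ \emph{left-exposed} if $\sigma(z-\alpha)<m_Q$, and \emph{right-exposed} if $\sigma(\beta-z)<m_Q$. Apply the same terms to a sub-block $B'$ according to $z=\varphi(B')$.
\State For each cell $Q$, let $g_Q=\Layout(S_Q)$, or $g_Q=0$ if $S_Q$ is empty.
\State For each sub-block $B'$, let $h_{B'}=\Block(B',t,j+1)$ if $B'$ is exposed and $j<K$. Otherwise let $h_{B'}(x)$ be the length of $I(B')\cap(-\infty,t(x)]$ divided by $d_{j+1}$.
\State Return the following function $f$. Let $z=\varphi(t(x))$. If $z=0$ then $f(x)=0$, and if $z=\Phi$ then $f(x)=|B|$. If $z$ lies in the cell $Q=[\alpha,\beta)$, then
\[
f(x)=o_Q+\med\big(\low(x),\,g_Q(x),\,\up(x)\big),
\]
where the two \emph{ramps} are
\[
\up(x)=\sum_{B'\subseteq S_Q}h_{B'}(x)+\sigma(z-\alpha),\qquad
\low(x)=\sum_{B'\subseteq S_Q}h_{B'}(x)-\sigma(\beta-z).
\]
\end{algorithmic}
\end{algorithm}

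By Lemma~\ref{lem:blocks}, every $\varphi(B')$ lies in $(0,\Phi)$. Almost surely none of these values is an endpoint of a cell, and we assume this from now on. Only finitely many cells are nonempty, and only those need to be computed.

A call on $m$ points returns a tame function with values in $[0,m]$. Moreover, $\Block(B,t,j)$ equals $0$ when $t(x)$ is to the left of $I(B)$, and $|B|$ when $t(x)$ is to the right. This follows by induction on the recursion. Indeed, $\up\ge0$ and $\low\le m_Q$, so the median lies in $[0,m_Q]$. At $z=\alpha$ we have $\up=0$ and the median is $0$. At $z=\beta$ we have $\low=m_Q$ and the median is $m_Q$. So the formulas for adjacent cells agree on their common boundary.

Note also that $\up(x)<g_Q(x)$ is possible only if $z$ is left-exposed, and $\low(x)>g_Q(x)$ only if $z$ is right-exposed. When neither inequality holds, $f(x)=o_Q+g_Q(x)$.

\subsection{Slots, Load and Slope}

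To count the vertices that $f$ maps into an interval, we associate with each call a finite family of \emph{slots}. A slot is an open unit interval labeled by a vertex.

\begin{itemize}
\item The call $\Layout(\{v\})$ has the single slot $(0,1)$, labeled $v$.
\item Any other call of $\Layout$ inherits the slots of each of its blocks, translated by the total size of the level-$J$ blocks to the left of that block.
\item In a call of $\Block$, consider a cell $Q=[\alpha,\beta)$. For a sub-block $B'$ of $Q$, let $\mu(B')$ be the total size of the sub-blocks of $Q$ to its left. If $B'$ is exposed, its \emph{shift} is
\[
s(B')=\begin{cases}\mu(B')+\sigma(\varphi(B')-\alpha)&\text{if $B'$ is left-exposed,}\\
\mu(B')-\sigma(\beta-\varphi(B'))&\text{if $B'$ is right-exposed,}\end{cases}
\]
and its \emph{window} is the interval $(s(B'),s(B')+|B'|)$. The two cases are exclusive, by Lemma~\ref{lem:cell} below. Take the slots of $g_Q$, together with the slots of each recursively computed $h_{B'}$ translated by $s(B')$. Discard those not contained in $(0,m_Q)$, and translate the rest by $o_Q$.
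\end{itemize}

The \emph{load} $N_f(y)$ is the number of slots of $f$ that contain $y$. Functions not produced by a call have load zero. In a call of $\Block$, for each cell $Q$ and each $y\in[0,m_Q]$,
\begin{equation}\label{eq:load}
N_f(o_Q+y)\le N_{g_Q}(y)+\sum_{B'}N_{h_{B'}}(y-s(B')),
\end{equation}
where $B'$ ranges over the exposed sub-blocks of $Q$ whose window contains $y$. The windows of the left-exposed sub-blocks of $Q$ are pairwise disjoint, and so are those of the right-exposed ones. Hence the sum has at most two terms.

Finally, fix a unit vector $\xi$. The value of $f$ is determined by finitely many tests, made in the call and its descendants. They ask whether $t(x)$ lies in a given block interval, whether $\varphi(t(x))$ lies in a given nonempty cell or is exposed, and which argument is the median. Along a segment, the outcome of each test changes only finitely often. We set $\slope_f(x)=|\partial_\xi f(x)|$ if all outcomes are constant near $x$ on the line $x+\R\xi$, and $\slope_f(x)=0$ otherwise. This convention does not affect integrals along segments.

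\section{Analysis of the Rounding Algorithm}\label{sec:analysis}

Say that the execution \emph{fails} if it calls $\Block$ at level $K$. We deduce Theorem~\ref{thm:round} from three lemmas about $f=\Layout(V)$, and prove the lemmas afterwards. The last two are not conditioned on success.

\begin{lemma}\label{lem:slots}
The expected number of calls is $O(nH)$, and the execution fails with probability at most $n^{-p}$. If it does not fail, then for every $v\in V$ the value $f(v)$ is the center of a slot labeled $v$.
\end{lemma}

\begin{lemma}\label{lem:load}
For every $x\in X$, we have $\E\big[(3/2)^{N_f(f(x))}\big]\le3$.
\end{lemma}

\begin{lemma}\label{lem:slope}
For every $x\in X$, unit vector $\xi$ and $q\in[p,2p]$, we have
\[
\|\slope_f(x)\|_q=O\big(LR^{3/2}\delta^{-(1-1/q)}\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
The running time follows from Lemma~\ref{lem:slots}. Fix distinct $u,v\in V$. Let $\xi=(v-u)/\|v-u\|$ and $x_s=u+s(v-u)$, and let $I$ be the closed interval with endpoints $f(u)$ and $f(v)$.

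Suppose that the execution does not fail. Then $|\pi(u)-\pi(v)|$ is at most the number of slots centered in $I$. Each such slot either lies in $I$ or contains an endpoint of $I$. At most $\int_IN_f$ slots lie in $I$, and the piecewise linear path $s\mapsto f(x_s)$ covers $I$. Therefore
\begin{equation}\label{eq:path}
|\pi(u)-\pi(v)|\le N_f(f(u))+N_f(f(v))+\|u-v\|\int_0^1N_f(f(x_s))\,\slope_f(x_s)\,ds .
\end{equation}
Lemma~\ref{lem:load} implies that $\|N_f(f(x))\|_r=O(r)$ for all $r\ge1$. Let $r=p(R+1)$ and $q=p(1+1/R)$, so that $1/r+1/q=1/p$. Since $\ln(1/\delta)=O(R)$, we have $\delta^{-1/r}=O(1)$. By H\"older's inequality and Lemma~\ref{lem:slope},
\[
\big\|N_f(f(x))\,\slope_f(x)\big\|_p=O\big(R\cdot LR^{3/2}\delta^{-(1-1/q)}\big)=O\big(LR^{5/2}\delta^{-(1-1/p)}\big).
\]
Apply Minkowski's inequality to~\eqref{eq:path}. Failure adds at most $n\cdot(n^{-p})^{1/p}=1$ to the $L_p$ norm. We obtain the theorem with $\Lambda=O(R^{5/2}\delta^{-(1-1/p)})$. This is the stated bound, because $R=O(\log\log n)$ and $1/\delta=O(\log n\log\log n)$.
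\end{proof}

\subsection{Ramps Are Rarely Met}

All three lemmas rest on the following estimates for a single call.

\begin{lemma}\label{lem:cell}
Fix a call $\Block(B,t,j)$ and a value $z\in(0,\Phi)$. Let $Q=[\alpha,\beta)$ be the random cell that contains $z$.
\begin{enumerate}
\item[(a)] The value $z$ is exposed with probability at most $2\delta$. It is never both left- and right-exposed.
\item[(b)] There is a function $\omega(\theta)$ with $\E[\omega(\theta)]\le\eta$ such that the following holds for every $\theta$ and every $y\in\R$. The probability over $\sigma$ that $y$ lies in the window of an exposed sub-block of $Q$ is at most $\omega(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, assume that $z\le\Phi/2$, and write $z=\psi(s_0)$. Then $\alpha=\psi(s_0-U)$ and $\beta=\psi(s_0+1-U)$, where $U$ is uniform in $[0,1)$. We have $\psi'=\psi(\Phi-\psi)/\Phi$, and both $\ln\psi$ and $\ln\psi'$ are $1$-Lipschitz. So on $[s_0-1,s_0+1]$ we have $\psi\le ez$ and $\psi'\ge z/(2e)$. Consequently $\beta\le ez$ and $\beta-\alpha\ge z/(2e)$, and each of $\alpha$ and $\beta$ has probability density at most $2e/z$.

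Let $\nu$ place mass $|B'|$ at $\varphi(B')$ for each sub-block with $\varphi(B')\le ez$. This measure is not random, and it accounts for all sub-blocks of $Q$. By Lemma~\ref{lem:blocks}, its total mass $M$ is at most $2ez/\Delta_j$. Hence $m_Q\le M$, and
\begin{equation}\label{eq:ratio}
\frac{2e}{z}\cdot\frac M{\sigma_j}\le\frac{4e^2}{\Delta_j\sigma_j}\le\delta .
\end{equation}

(a) If $z$ is left-exposed, then $z-\alpha<M/\sigma_j$. By~\eqref{eq:ratio}, this has probability at most $\delta$. The same holds on the right. Also $\sigma(\beta-\alpha)\ge M/\delta\ge2m_Q$, so the two events are disjoint.

(b) Let $D=\sup_{r>0}\nu((\alpha,\alpha+r])/(\sigma_jr)$, which depends only on $\theta$. Fact~\ref{fact:sun} and~\eqref{eq:ratio} give $\Prob[D>\lambda]\le\delta/\lambda$ for all $\lambda>0$. We claim that, for fixed $\theta$, the windows of left-exposed sub-blocks contain $y$ with probability at most $\min(1,3D)$.

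We may assume that $D\le1$ and $y>0$. Consider a sub-block $B'$ of $Q$, and let $r'=\varphi(B')-\alpha$. Then $\mu(B')+|B'|\le D\sigma_jr'\le\sigma_jr'$. So if $B'$ is left-exposed, its window lies in $[\sigma_jr',3\sigma_jr']$. It can contain $y$ only if $y/3\le\sigma_jr'\le y$. Since $\sigma r'$ is uniform on an interval of length $\sigma_jr'$, it then does so with probability at most $|B'|/(\sigma_jr')\le3|B'|/y$. The sub-blocks of $Q$ with $\sigma_jr'\le y$ have total size at most $Dy$, and the claim follows by a union bound. Finally,
\[
\E[\min(1,3D)]\le\int_0^1\min(1,3\delta/\lambda)\,d\lambda=3\delta\Big(1+\ln\frac1{3\delta}\Big)\le\frac\eta2 .
\]
Right-exposed sub-blocks are handled in the same way, measuring leftwards from $\beta$ and replacing $y$ by $m_Q-y$. Let $\omega$ be the sum of the two bounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slots}]
Fix $v\in V$. A call of $\Layout$ on a non-singleton set containing $v$ starts a chain of calls of $\Block$ containing $v$, at levels $J,J+1,\dots$. By Lemma~\ref{lem:cell}(a), each call continues the chain with probability at most $2\delta$. Each also makes exactly one call of $\Layout$ containing $v$. So the expected number of calls of $\Layout$ in the $k$th generation that contain $v$ is at most $(1-2\delta)^{-k}$. Only generations $0,\dots,H$ occur, and generation $H$ consists of singletons. By~\eqref{eq:param}, $(1-2\delta)^{-H}\le2$. Summing over $v$ and $k$ bounds the expected number of calls.

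A given chain reaches level $K$ with probability at most $\sum_{i\le K}2^{-i}(2\delta)^{K-i}\le2^{1-K}$. So the failure probability is at most $4nH2^{-K}\le n^{-p}$.

We prove the last assertion for every call and every $v$ in its input set, by induction on the recursion. For $\Layout$ it follows from the fact that $t(v)$ lies in the interval of the block of $v$. For $\Block$, let $v\in B'\subseteq S_Q$. If the median is $g_Q(v)$, use the slot of $v$ in $g_Q$. If $\up(v)<g_Q(v)$, then $B'$ is left-exposed, and $\up(v)=s(B')+h_{B'}(v)$ is the center of a translated slot labeled $v$. This slot is not discarded, because $s(B')\ge0$ and $\up(v)<g_Q(v)\le m_Q-1/2$. The case $\low(v)>g_Q(v)$ is symmetric.
\end{proof}

\subsection{Bounding the Load}

We first bound the load at a fixed position, and then at the random position $f(x)$. Write $\zeta=3/2$.

\begin{lemma}\label{lem:fixed}
For every call with a fixed input, and every fixed $y\in\R$, the output $f$ satisfies $\E[\zeta^{N_f(y)}]\le2$.
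\end{lemma}

\begin{proof}
Let $\varepsilon_k=\frac12(1-6\eta)^{-k}$. By~\eqref{eq:param}, $\varepsilon_k\le1$ for $k\le H$. We prove the bound $1+\varepsilon_k$ for calls of $\Layout$ of height at most $k\le H$, and the bound $1+\varepsilon_{k+1}$ for calls of $\Block$ of height at most $k\le H-1$. The induction is on $k$ and, for $\Block$, downwards on the level.

For a singleton, $\Layout$ has load at most $1$, and $\zeta=1+\varepsilon_0$. For any other call of $\Layout$, condition on $t$ and $J$. Then only one block can have slots containing $y$, and its height is at most $k-1$.

Consider a call of $\Block$ with sub-blocks $B_1,\dots,B_r$. We may assume that $y\in[0,|B|)$. Choose $i$ with $\sum_{l<i}|B_l|\le y<\sum_{l\le i}|B_l|$. Whatever $\theta$ is, the cell $Q$ containing $z=\varphi(B_i)$ satisfies $y-o_Q\in[0,m_Q)$. Apply~\eqref{eq:load} at $y-o_Q$. By Lemma~\ref{lem:cell}(b), the sum there is empty with probability at least $1-\eta$. Given $\theta$ and $\sigma$, the at most three terms on the right of~\eqref{eq:load} come from different calls, so they are independent. Hence
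\[
\E[\zeta^{N_f(y)}]\le(1+\varepsilon_k)\Big(1+\eta\big((1+\varepsilon_{k+1})^2-1\big)\Big)\le1+\varepsilon_k+6\eta\varepsilon_{k+1}=1+\varepsilon_{k+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:load}]
Let $A_k=2\big((1+3\eta)/(1-8\delta)\big)^k$. By~\eqref{eq:param}, $A_H\le2e^{1/4}\cdot\frac{12}{11}<3$. By the same induction as above, we show that $\E[\zeta^{N_f(f(x))}]$ is at most $A_k$ for calls of $\Layout$ of height at most $k$, and at most $A_{k+1}$ for calls of $\Block$ of height at most $k$.

The claim for $\Layout$ on a singleton is clear. For any other call of $\Layout$, condition on $t$ and $J$. If $t(x)$ lies in the interval of a level-$J$ block, then $N_f(f(x))$ equals the corresponding quantity for that block. Otherwise $N_f(f(x))=0$. In both cases we use that slots are open.

Consider a call of $\Block$, and let $z=\varphi(t(x))$. If $z\in\{0,\Phi\}$, the load at $f(x)$ is zero. Otherwise let $Q$ be the cell of $z$. When $z$ is exposed, let $y^*$ be $\up(x)$ or $\low(x)$, according as $z$ is left- or right-exposed. Then
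\begin{equation}\label{eq:two}
\zeta^{N_f(f(x))}\le\zeta^{N_f(o_Q+g_Q(x))}+\mathbf 1\big[z\text{ is exposed and }y^*\in[0,m_Q]\big]\,\zeta^{N_f(o_Q+y^*)}.
\end{equation}

For the first term, condition on $\theta$ and on the entire call that produces $g_Q$. These are independent of $\sigma$. By Lemma~\ref{lem:cell}(b), some window contains $g_Q(x)$ with conditional probability at most $\omega(\theta)$. In that event, by Lemma~\ref{lem:fixed}, the sum in~\eqref{eq:load} contributes a factor of at most $2^2$ in expectation. So the conditional expectation of the first term is at most $\zeta^{N_{g_Q}(g_Q(x))}(1+3\omega(\theta))$. Averaging over $g_Q$ and then over $\theta$ gives at most $A_k(1+3\eta)$.

For the second term, condition on $\theta$ and $\sigma$ such that $z$ is exposed, and apply~\eqref{eq:load} at $y^*$. There are two cases.
\begin{itemize}
\item Suppose that $j<K$ and $t(x)\in I(B')$ for some sub-block $B'$. Then $B'$ is exposed, and $y^*=s(B')+h_{B'}(x)$ lies in the closure of its window. So $B'$ contributes $N_{h_{B'}}(h_{B'}(x))$ to the load. The only other contributions come from $g_Q$ and from at most one sub-block exposed on the opposite side. Those calls are independent of $h_{B'}$. By induction and Lemma~\ref{lem:fixed}, the expectation is at most $4A_{k+1}$.
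\item Otherwise $y^*$ is determined by $\theta$ and $\sigma$. By Lemma~\ref{lem:fixed}, the expectation is at most $2^3\le4A_{k+1}$.
\end{itemize}
By Lemma~\ref{lem:cell}(a), the right side of~\eqref{eq:two} has expectation at most $A_k(1+3\eta)+8\delta A_{k+1}=A_{k+1}$.
\end{proof}

\subsection{Bounding the Slope}

The following charging argument is the reason for choosing the level $J$ at random.

\begin{proof}[Proof of Lemma~\ref{lem:slope}]
Fix $x$ and $\xi$. Let $T_k$ be the maximum of $\E[\slope_f(x)^q]$ over calls of $\Layout$ of height at most $k$, so that $T_0=0$. Consider such a call on at least two points, and condition on $t$. Let $j\le K$ be the largest level that has a block whose interval contains $t(x)$, with $j=-1$ if there is none. Let $Z=|\partial_\xi t(x)|/L$.

If $J>j$, the slope at $x$ is zero. This happens with probability $\kappa$, where $\kappa=2^{-j-1}$ if $j<K$ and $\kappa=0$ if $j=K$.

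For $0\le i\le j$, let $\tau_i$ be the $q$th moment of the slope at $x$ of $\Block(B,t,i)$, where $B$ is the level-$i$ block whose interval contains $t(x)$. This slope is that of $g_Q$, unless $\varphi(t(x))$ is exposed, in which case it may instead be that of a ramp. We distinguish two cases.
\begin{itemize}
\item If $i<j$, then $t(x)$ lies in the interval of a sub-block $B'$, on which $\varphi$ is constant. The slope of the ramp is then that of $h_{B'}$.
\item If $i=j$, the slope of the ramp is at most $2\sigma_jLZ$. This includes the case where $j=K$ and $t(x)$ lies in the interval of a sub-block, because $1/d_{K+1}\le2\sigma_K$.
\end{itemize}
Put $\tau_{j+1}=(2\sigma_jLZ)^q$. Lemma~\ref{lem:cell}(a) gives $\tau_i\le T_{k-1}+2\delta\tau_{i+1}$ for all $i\le j$, and so
\[
\tau_i\le\frac{T_{k-1}}{1-2\delta}+(2\delta)^{j-i+1}(2\sigma_jLZ)^q .
\]
Now average over $J$. We have $\sum_{i\le j}2^{-i}(2\delta)^{j-i+1}\le4\delta2^{-j}$ and $2\sigma_j=60R/(\delta d_j)$. Therefore
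\begin{equation}\label{eq:slope}
\E[\slope_f(x)^q\mid t]\le(1-\kappa)\frac{T_{k-1}}{1-2\delta}+4\delta\Big(\frac{60RL}{\delta}\Big)^qY,
\end{equation}
where $Y=2^{-j}d_j^{-q}Z^q$ if $j\ge0$, and $Y=0$ if $j=-1$.

We charge $Y$ to $\kappa$. Suppose that $0\le j<R$ and $Z^2\le2R$. Then $j<K$ and $d_j\ge1/e$, so $Y\le2e^q(2R)^{q/2}\kappa$. In the remaining cases we use a cruder bound. Since $R\ge4q$, we have $d_j^{-q}\le(1-q/R)^{-j}\le(4/3)^j$, and hence $Y\le(2/3)^jZ^q$. By Definition~\ref{def:probe}, $\E[Z^{2q}]=O(1)$ and $\Prob[Z^2>2R]\le4e^{-R}$. By the Cauchy--Schwarz inequality, the remaining cases contribute to $\E[Y]$ at most
\[
(2/3)^R\,\E[Z^q]+\E\big[Z^q\,\mathbf 1[Z^2>2R]\big]=O\big((2/3)^R+e^{-R/2}\big)=O(1/H),
\]
where we used $R\ge3\ln H$.

Let $\bar\kappa=\E[\kappa]$, and take expectations in~\eqref{eq:slope}. For some $\Gamma=O\big(\delta^{1-q}(LR^{3/2})^q\big)$ that does not depend on the call,
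\[
\E[\slope_f(x)^q]\le(1-\bar\kappa)\frac{T_{k-1}}{1-2\delta}+\Big(\bar\kappa+\frac1H\Big)\Gamma .
\]
Whatever the value of $\bar\kappa\in[0,1]$, induction on $k$ gives $T_k\le(1+k/H)(1-2\delta)^{-k}\,\Gamma$. By~\eqref{eq:param}, $T_H\le3\Gamma$. Taking $q$th roots completes the proof.
\end{proof}

\end{document}
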